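\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Worst-case weight and redundancy of expansions in algebraic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study signed digit expansions of integers with respect to one or several base sequences, which grow like the powers of pairwise multiplicatively independent algebraic numbers. If only terms up to $N$ are used, a counting argument shows that most integers up to $N$ need weight at least $(\kappa-o(1))\log N$, for a constant $\kappa$ determined by the bases. We prove that \emph{every} integer up to $N$ has an expansion of weight at most $(\kappa+o(1))\log N$, with exactly one exception: the statement is false for a single Pisot base. In all other cases every integer also has, up to a factor $N^{o(1)}$, at least the average number of inequivalent expansions under any larger weight bound. For example, every large $n$ is a sum of at most $0.186\log_2n$ terms $\pm2^j$ and~$\pm3^k$.
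\end{abstract}

\maketitle

\section{Introduction}

Public key protocols on elliptic curves spend most of their time on computing multiples $nP$ of a point~$P$. Once the points $U_kP$ are available for some base sequence $(U_k)_k$, an expansion $n=\sum_kz_kU_k$ yields $nP$ after about $\sum_k|z_k|$ additions and subtractions. This sum is the \emph{weight} of the expansion. One wants to know how small it can be made, for a typical $n$ and for the worst~$n$, and how many expansions of small weight there are to choose from.

In base $2$ the non-adjacent form has minimal weight \cite{Rei}. Its weight per digit is $1/3$ on average and $1/2$ in the worst case. For the Fibonacci numbers the two constants are $1/5$ and~$1/3$, see \cite{FS,GS}. Frougny and Steiner \cite{FS} proved that the minimal weight expansions in any Pisot base form a regular language. Grabner and Steiner \cite{GS} did the same for linear recurrences of Pisot type. Extending \cite{GH}, they also found the average number of minimal weight expansions and bounded their maximal number.

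All of this rests on finite automata, and hence on the Pisot property. Much less is known for $U_k=\lfloor(3/2)^k\rfloor$, for Salem numbers, or when two bases are used together. Nathanson \cite{Nat} asked for estimates of the smallest integer that is not a sum of $k$ terms $\pm2^i$,~$\pm3^j$. Hajdu and Tijdeman \cite{HT} gave lower and upper bounds for any finite set of integer bases. (If products $2^i3^j$ are admitted as terms, the problem is a different one, and the weight has order $\log n/\log\log n$ \cite{KSW}.)

In this paper we determine the worst-case weight asymptotically for every finite system of pairwise independent algebraic bases. Outside the classical case there are no hard integers at all: the counting bound is attained by every integer, and every integer has at least the average redundancy on the exponential scale (Theorem~\ref{thm:main}). For a single Pisot base the worst case is always strictly more expensive than the average (Theorem~\ref{thm:pisot}). The familiar gap between $1/3$ and $1/2$ therefore characterises Pisot numbers among the algebraic numbers. In particular, it does not occur for Salem numbers. As an application, every integer is a sum of distinct powers of~$3$, distinct powers of~$4$, and $o(\log n)$ further signed powers. For such sumsets the counting exponent was determined in \cite{GMR}; see \cite{BC} for a related problem in which a small proportion of exceptional digits is allowed.

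Our main tool is Shmerkin's theorem on $L^q$ dimensions \cite{Sh}, which builds on the work of Hochman \cite{Ho}. It bounds from \emph{above} the number of expansions of each point, and this gives lower bounds for most points. (For another use of that theorem beyond independent digits see \cite{JR}.) The main new step is the passage from most points to all points. We expand a number block by block, and offer many extra choices whenever the current remainder is an expensive one. If expensive remainders could not be avoided, then the number would have more expansions than the upper bound permits. Salem bases leave no room for such choices, and there we use the conjugates on the unit circle instead.

\section{$U$-expansions and $\beta$-expansions of small weight}

\subsection{Setting}
Let $\beta_1,\dots,\beta_r>1$ be real algebraic numbers, $r\ge1$. Put $\lambda_i=\log\beta_i$ and $b=\max_i\beta_i$. We assume throughout that $\lambda_i/\lambda_j\notin\Q$ for $i\ne j$. For each~$i$, let $U^{(i)}$ be a sequence of positive integers with $U^{(i)}_0=1$ and
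\begin{equation}\label{eq:U}
U^{(i)}_k\sim c_i\beta_i^k,\qquad U^{(i)}_k=\varphi_i(\beta_i^k)+\cO(1),
\end{equation}
where $c_i>0$ and $\varphi_i:\Q(\beta_i)\to\R$ is $\Q$-linear. This covers $U_k=\lfloor\beta^k\rfloor$ for every algebraic $\beta>1$. It also covers linear recurrences whose characteristic polynomial is irreducible with a strictly dominant root, in particular all sequences considered in~\cite{GS}.

An algebraic integer $\beta>1$ is a \emph{Pisot number} if its other conjugates have modulus less than~$1$; this includes $2,3,4,\dots$ It is a \emph{Salem number} if they have modulus at most~$1$, with equality at least once. We speak of the \emph{Pisot case} or the \emph{Salem case} if $r=1$ and $\beta_1$ is such a number. When $r=1$ we omit the index~$i$.

A \emph{word} is a tuple $z=(z_1,\dots,z_r)$ of polynomials $z_i=\sum_kz_{i,k}X^k\in\Z[X]$. It is a \emph{$U$-expansion} of $[z]_U=\sum_{i,k}z_{i,k}U^{(i)}_k$, and its \emph{weight} is $\|z\|=\sum_{i,k}|z_{i,k}|$. Two words $z,z'$ are \emph{equivalent} if $z_i(\beta_i)=z'_i(\beta_i)$ for all~$i$.

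We allow some digits to be free of charge. Fix finite sets $\Sigma_i\subset\Z$ containing~$0$, and define the \emph{cost}
\[
\|z\|_\Sigma=\sum_{i,k}\operatorname{dist}(z_{i,k},\Sigma_i).
\]
Then $\|z+u\|_\Sigma\le\|z\|_\Sigma+\|u\|$. The main example is $\Sigma_i=\{0\}$, where the cost is the weight.

For real $L>0$, an \emph{$L$-word} is a word with $\deg z_i<\lfloor L/\lambda_i\rfloor$ for all~$i$. An $L$-word of cost $\cO(L)$ has weight $\cO(L)$. Let $G(L,s)$ be the number of equivalence classes containing an $L$-word of cost at most~$sL$, and put
\begin{equation}\label{eq:h}
h(s)=\lim_{L\to\infty}\frac{\log G(L,s)}L\quad(s>0),\qquad\kappa=\inf\{s>0:\ h(s)\ge1\}.
\end{equation}
We show in Lemma~\ref{l:h} that the limit exists and that $\kappa$ is finite.

Finally, consider the $U$-expansions of $n$ which use only terms $U^{(i)}_k\le N$. Let $w_N(n)$ be their minimal cost, and let $f_N(n,s)$ be the number of equivalence classes among those of cost at most $s\log N$.

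\subsection{The worst case}
The following two theorems are the main results.

\begin{theorem}\label{thm:main}
Assume that $r\ge2$ or that $\beta_1$ is not a Pisot number. Then
\begin{equation}\label{eq:max}
\max_{|n|\le N}w_N(n)=(\kappa+o(1))\log N,
\end{equation}
and $w_N(n)=(\kappa+o(1))\log N$ for all but $o(N)$ integers $|n|\le N$. For every $s>\kappa$,
\begin{equation}\label{eq:min}
\min_{|n|\le N}f_N(n,s)=N^{h(s)-1+o(1)}\qquad\text{and}\qquad\frac1N\sum_{|n|\le N}f_N(n,s)=N^{h(s)-1+o(1)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:pisot}
In the Pisot case with $\Sigma=\{0\}$, we have $w_N(n)=(\kappa+o(1))\log N$ for all but $o(N)$ integers $|n|\le N$, whereas
\[
\max_{|n|\le N}w_N(n)=(\kappa'+o(1))\log N\qquad\text{with}\quad\kappa'>\kappa.
\]
\end{theorem}

They are proved in Sections~\ref{sec:every} and~\ref{sec:pisot}. Most of the work is done with real numbers and with the powers of the~$\beta_i$, for which we now introduce notation.

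\subsection{Phases and concatenation}
We represent points $\theta\in\R^r/\Z^r$ by coordinates in $[0,1)$. The \emph{value} of a word at the \emph{phase} $\theta$ is
\[
[z]_\theta=\sum_i\beta_i^{\theta_i}z_i(\beta_i).
\]
For $a\in\R$ let $\theta(a)=((\log c_i-a)/\lambda_i)_i\bmod1$. Then
\begin{equation}\label{eq:phase}
e^a\beta_i^{\theta(a)_i}=c_i\beta_i^{k_i(a)},\qquad k_i(a)=\lceil(a-\log c_i)/\lambda_i\rceil.
\end{equation}
The closure $\Theta$ of $\{\theta(a):a\in\R\}$ is a coset of a subtorus. Let $\PP$ be its Haar probability measure. Every set $\{\theta_i=\mathrm{const}\}$ is $\PP$-null. The translation
\[
T\theta=T_L\theta=\theta+(L/\lambda_i)_i
\]
maps $\theta(a)$ to $\theta(a-L)$. It is minimal and uniquely ergodic on $\Theta$ for all $L$ outside a countable set. We call such $L$ \emph{generic}.

Let $\theta\in\Theta$ and let $d_0,\dots,d_{p-1}$ be $L$-words. There are integers $k_{i,j}\ge0$ with
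\[
e^{(p-1-j)L}\beta_i^{(T^j\theta)_i}=\beta_i^{(T^{p-1}\theta)_i+k_{i,j}},
\]
and they satisfy $k_{i,j}-k_{i,j+1}\ge\lfloor L/\lambda_i\rfloor$ and $k_{i,0}=\lfloor\theta_i+(p-1)L/\lambda_i\rfloor$. The \emph{concatenation} of the $d_j$ with initial phase $\theta$ is the word $z$ with $z_i=\sum_jX^{k_{i,j}}(d_j)_i$. The blocks occupy disjoint positions, so their costs add up. The word $z$ is a $(pL+\log b)$-word, and by its value we mean
\begin{equation}\label{eq:concat}
[z]_{T^{p-1}\theta}=\sum_{j<p}e^{(p-1-j)L}[d_j]_{T^j\theta}.
\end{equation}

For $y\in\R$ and $L\ge\log b$, put
\[
\omega(y)=\omega_{\theta,L}(y)=\min\big\{\|u\|+|y-[u]_\theta|:\ u\text{ an $L$-word}\big\}.
\]
This function is even and subadditive, and $\omega(y)\le|y|$. The greedy algorithm in base $\beta_1$ gives $\omega(y)=\cO(L+|y|e^{-L})$. By changing the digit $u_{1,0}$ of a minimiser, we obtain an $L$-word $u$ with
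\begin{equation}\label{eq:round}
\|u\|\le\omega(y)+1,\qquad|y-[u]_\theta|\le b/2.
\end{equation}

Let $F_{\theta,L}(y,s)$ be the number of classes of $L$-words $z$ with $\|z\|_\Sigma\le sL$ and $|y-[z]_\theta|\le b$.

\begin{lemma}\label{l:move}
Suppose that $M$ inequivalent $L$-words of cost at most $w$ have values within $1/2$ of~$y'$. If $w+\omega(y-y')+1\le sL$, then $F_{\theta,L}(y,s)\ge M$.
\end{lemma}

\begin{proof}
Add to each of these words the word given by \eqref{eq:round} for $y-y'$.
\end{proof}

\subsection{Separated words}
Let $V_i$ be the finite set of places $v$ of $\Q(\beta_i)$ with $|\beta_i|_v>1$. Here $|\cdot|_v$ is normalised to extend the ordinary or a $p$-adic absolute value of~$\Q$. We call two $L$-words $z,z'$ \emph{close} if
\[
|z_i(\beta_i)-z'_i(\beta_i)|_v\le L^2\qquad\text{for all $i$ and all }v\in V_i.
\]
The values of close words differ by $\cO(L^2)$. A set of $L$-words is \emph{separated} if no two of its elements are close. The next lemma is a variant of Garsia's separation argument~\cite{Ga}.

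\begin{lemma}\label{l:sep}
There is a constant $C_0$ such that, for every $A>0$ and all large~$L$, the following holds for $L$-words of cost at most~$AL$.
\begin{enumerate}
\item[(a)] The words close to a given one lie in at most $L^{C_0}$ classes. Hence any $M$ inequivalent words contain a separated set of at least $ML^{-C_0}$ words.
\item[(b)] If two sequences of $p$ words agree before the index~$j$, and their $j$-th words are not close, then their concatenations with the same initial phase are inequivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=z_i(\beta_i)-z_i'(\beta_i)$ for close words $z,z'$. At archimedean places outside $V_i$ we have $|a|_v\le\|z-z'\|\le L^2$, and at finite places outside $V_i$ we have $|a|_v\le1$. Multiplication by a fixed positive integer of size $L^{\cO(1)}$ therefore turns every such $a$ into an algebraic integer all of whose conjugates are $L^{\cO(1)}$. There are $L^{\cO(1)}$ of these.

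(b) Choose $i$ and $v\in V_i$ at which the $j$-th words differ by more than~$L^2$. Evaluate the difference of the $i$-th components of the concatenations at $\beta_i$ and divide by~$\beta_i^{k_{i,j}}$. The block $j+l$, $l\ge1$, now involves only exponents at most~$-l$. Thus all later blocks together contribute $\cO(L)\sum_{l\ge1}|\beta_i|_v^{-l}<L^2$ at the place~$v$, and the difference is not zero.
\end{proof}

\section{Average number of representations}

We begin with the function~$h$. The last assertion of the following lemma reflects the known relation between growth and Mahler measure, cf.~\cite{BV}.

\begin{lemma}\label{l:h}
The limit in \eqref{eq:h} exists. The function $h$ is finite, non-decreasing, concave and continuous on $(0,\infty)$, and $\kappa<\infty$. For $s>\kappa$ we have $h(s)=1$ in the Pisot and Salem cases, and $h(s)>1$ in all other cases.
\end{lemma}

\begin{proof}
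There are $e^{\cO(L)}$ $L$-words of cost at most~$sL$. By Lemma~\ref{l:sep}, for large $L$ we have
\[
G(\Lambda,s)\ge\big(G(L,s)L^{-C_0}\big)^{\lfloor(\Lambda-\log b)/L\rfloor},
\]
so the limit exists. Concatenating blocks from two separated sets in a prescribed proportion shows that $h$ is concave, and hence continuous. Greedy expansions give $\gg e^L$ different values in each base. Thus $h(s)\ge r$ for large~$s$.

In the Pisot and Salem cases $V_1$ consists of the given real place only. The values are $\cO(Le^L)$, so Lemma~\ref{l:sep}(a) gives $h\le1$.

In the other cases it suffices, by concavity, to find one $s$ with $h(s)>1$. We may assume $r=1$. Then $V_1$ contains a finite place~$v$, or the place $v$ of a conjugate $\gamma\ne\beta$. The numbers $t_k=\beta^k-\lfloor\beta^k\rfloor\in[0,1)$ are unbounded at~$v$. Indeed, $|t_k|_v=|\beta|_v^k$ for $k\ge1$ in the first case, and $\gamma^k-\beta^k$ is unbounded in the second. Choose $B=\beta^g$ with $B\ge8$ and $|B|_v>241$. A suitable difference $u$ of two numbers $t_k$ satisfies $|u|<1/16$ and $|u|_v\ge B$.

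Consider the sums $\sum_{j<p}(4m_j+q_ju)B^j$ with integers $0\le m_j\le B/8$ and $0\le q_j<16$. They are all distinct. To see this, take the largest $j$ at which two choices differ, and divide the difference of the sums by~$B^j$. If $m_j\ne m_j'$, the leading term has modulus at least~$3$, and the rest at most $(B/2+1)/(B-1)<1$. If $m_j=m_j'$, the leading term has size at least $|u|_v/15$ at~$v$, and the rest at most $16|u|_v/(|B|_v-1)<|u|_v/15$. We obtain at least $(2B)^p$ inequivalent words of degree at most $gp+\cO(1)$ and weight $\cO(p)$. So $h(s)>1$ for large~$s$.
\end{proof}

A word using only terms up to $N$ is a $(\log N+\cO(1))$-word. By \eqref{eq:U}, equivalent words of weight $\cO(\log N)$ represent integers at distance $\cO(\log N)$. This gives the counting bound
\begin{equation}\label{eq:count}
\sum_{n\in\Z}f_N(n,s)\le N^{h(s)+o(1)}.
\end{equation}

To see how the values are distributed, we use the following result.

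\begin{theorem}[{Shmerkin \cite[Theorem~1.11]{Sh}}]\label{thm:Sh}
Let $T$ be a uniquely ergodic transformation of a compact metric space $\Theta$ with invariant measure~$\PP$, and let $L>0$. Let $\Delta(\theta)$, $\theta\in\Theta$, be probability measures on a fixed compact interval, each consisting of a bounded number of atoms. Let $\mu_\theta$ and $\mu_{\theta,p}$ be the laws of $\sum_{j\ge0}e^{-jL}Y_j$ and $\sum_{j<p}e^{-jL}Y_j$, where the $Y_j$ are independent with laws $\Delta(T^j\theta)$. Assume that
\begin{enumerate}
\item[(i)] every $\mu_\theta$ is non-atomic, and at $\PP$-almost every $\theta$ the map $\theta\mapsto\mu_\theta$ is weakly continuous and the number, positions and masses of the atoms of $\Delta(\theta)$ are continuous;
\item[(ii)] for $\PP$-almost every $\theta$ there is $C$ such that, for infinitely many~$p$, the sums forming the atoms of $\mu_{\theta,p}$ are distinct and $e^{-Cp}$-separated.
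\end{enumerate}
Then for every $q>1$, uniformly in $\theta\in\Theta$,
\[
\lim_{m\to\infty}\frac{-\log\sum_I\mu_\theta(I)^q}{(q-1)\,m\log2}=\min\bigg(1,\ \frac{-1}{(q-1)L}\int\log\sum_y\Delta(\vartheta)(\{y\})^q\,d\PP(\vartheta)\bigg),
\]
where $I$ runs over the dyadic intervals of length~$2^{-m}$.
\end{theorem}

A \emph{step function} on $\Theta$ is a function which is constant on each part of a finite partition with $\PP$-null boundaries.

\begin{prop}\label{p:upper}
Fix $A>0$ and a sufficiently large generic~$L$. Let $\cD$ be a step function on $\Theta$ whose values are separated sets of $L$-words of cost at most~$AL$, with $2\le Q_1\le\#\cD(\theta)\le Q_2$. Let $\varepsilon>0$. Then for all large $p$ and all $\theta\in\Theta$, each interval of length $1$ contains the values \eqref{eq:concat} of at most
\[
e^{\varepsilon p}\bigg(\frac{Q_2}{\min(Q_1,e^L)}\bigg)^p
\]
sequences $(d_j)\in\prod_{j<p}\cD(T^j\theta)$.
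\end{prop}

\begin{proof}
Constants in this proof may depend on $A$ and~$L$. We first show that
\begin{equation}\label{eq:sublevel}
\PP\Big\{\theta:\ \Big|\sum_ia_i\beta_i^{\theta_i}\Big|\le\delta\max_i|a_i|\Big\}=\cO(\delta^{1/r})
\end{equation}
uniformly for $a\in\R^r\setminus\{0\}$ and $0<\delta<1$. Inside $[0,1)^r$, the set $\Theta$ consists of finitely many pieces of translates of a rational subspace $H$ containing $(1/\lambda_i)_i$. Suppose that $\lambda_ix_i=\lambda_jx_j$ for all $x\in H$, where $i\ne j$. Taking a rational $x\in H$ with $x_i\ne0$, we would get $\lambda_i/\lambda_j\in\Q$. Hence there is $x\in H$ for which the numbers $\lambda_ix_i$ are distinct.

Along a line in direction $x$ through a point of the cube, the sum in \eqref{eq:sublevel} has the form $\psi(t)=\sum_ia_i'e^{\lambda_ix_it}$ with $|a_i'|\asymp|a_i|$, and $t$ ranges within a fixed interval~$J$. By linear independence, $\sup_J|\psi|\gg\max|a_i|$. The Tur\'an--Nazarov inequality \cite{Naz} states that $\sup_J|\psi|\ll|E|^{1-r}\sup_E|\psi|$ for every $E\subset J$ of measure $|E|>0$. Now \eqref{eq:sublevel} follows from Fubini's theorem.

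Let $\Delta(\theta)$ be the law of $[d]_\theta$ for $d$ uniform in $\cD(\theta)$. For two different sequences $(d_j)$, the sums $\sum_{j<p}e^{-jL}[d_j]_{T^j\theta}$ differ by
\[
\sum_ia_i\beta_i^{\theta_i},\qquad a_i=\beta_i^{-k_{i,0}}\big(z_i(\beta_i)-z_i'(\beta_i)\big),
\]
where $z,z'$ are the concatenations. By Lemma~\ref{l:sep}(b) we have $a\ne0$. The word $z-z'$ has degrees and weight $\cO(p)$. Therefore $a$ belongs to a set of $e^{\cO(p)}$ vectors which does not depend on~$\theta$, and $\max|a_i|\ge e^{-\cO(p)}$ by Liouville's inequality. By \eqref{eq:sublevel} and the Borel--Cantelli lemma, there is $C$ such that, for almost every $\theta$ and all large~$p$, all these differences exceed $e^{-Cp}$ in modulus. This proves~(ii).

In particular, the values $[d]_\theta$, $d\in\cD(\theta)$, are distinct for almost every~$\theta$. So there is an open set of full measure on which $\Delta$ is continuous and has $\#\cD(\theta)$ atoms of equal mass. The map $\theta\mapsto\mu_\theta$ is continuous at each point whose forward orbit stays in this set. By minimality every orbit visits the set infinitely often. Hence the product of the largest masses of the $\Delta(T^j\theta)$ vanishes, and $\mu_\theta$ is non-atomic by L\'evy's criterion. This proves~(i).

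Taking $q$ large in Theorem~\ref{thm:Sh}, we get $\mu_\theta(I)\le|I|^{D-\varepsilon/(2L)}$ for all $\theta$ and all sufficiently short intervals~$I$, where $e^{DL}=\min(Q_1,e^L)$. Each of the sequences to be counted contributes mass at least $Q_2^{-p}$ to one and the same interval of length $\cO(e^{-pL})$. The bound follows.
\end{proof}

The next lemma transfers information from a set of subexponentially small density to almost all points. It is an instance of the blowing-up principle of information theory~\cite{AGK}. We use the following consequence of the bounded differences inequality \cite{McD}: two subsets of $\{0,\dots,Q-1\}^p$ of density at least $e^{-\tau p}$ are at Hamming distance at most $p\sqrt{2\tau}$.

\begin{lemma}\label{l:blow}
For all $\varepsilon,R>0$ there is $\eta\in(0,1)$ with the following property. For large $L$ and all~$\theta$, any two subsets of $[-Re^L,Re^L]$ of measure at least $e^{(1-\eta)L}$ contain points $y$ and $y'$, respectively, with $\omega_{\theta,L}(y-y')\le\varepsilon L$.
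\end{lemma}

\begin{proof}
We use only the base $\beta=\beta_1$. Let $B=\beta^g$ be large and $Q=\lceil B\rceil+2$. For $0\le q<Q$, the greedy algorithm gives a polynomial $u_q$ of degree at most $2g$ and weight $\cO(g)$ with $0\le q(B-1)-u_q(\beta)<1$, where $u_0=0$. The intervals $u_q(\beta)+[0,B]$ cover $[0,B^2]$. By induction, every point of $[0,B^{p+1}]$ is within $B$ of a sum
\[
\pi(q_0,\dots,q_{p-1})=\sum_{j<p}u_{q_j}(\beta)B^j.
\]
Take $p$ maximal with $g(p+2)\le\lfloor L/\lambda_1\rfloor$, and put $\eta=1/(2B\log B)$.

Divide each of the two sets by $\beta^{\theta_1}$, and translate it by a bounded integer multiple of $B^{p+1}$ so that it meets $[0,B^{p+1}]$ in measure $\gg_{B,R}e^{-\eta L}B^p$. The strings whose image under $\pi$ is within $B$ of the translated set have density $\gg_{B,R}e^{-\eta L}(B/Q)^p$. For large $L$ this density is at least $e^{-4p/B}$. So we find two such strings, one for each set, which differ in at most $p\sqrt{8/B}$ places. The corresponding points satisfy
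\[
\omega(y-y')=\cO\big(gp/\sqrt B\big)+\cO_{B,R}(1)=\cO\big(L/\sqrt B\big)+\cO_{B,R}(1).
\]
It remains to choose $B$ large in terms of~$\varepsilon$.
\end{proof}

\begin{prop}\label{p:most}
Let $s>\kappa$, $\sigma<h(s)-1$ and $R\ge2$. There is $\eta>0$ such that, for all large $L$ and all $\theta\in\Theta$, we have $F_{\theta,L}(y,s)\ge e^{\sigma L}$ for all $|y|\le Re^L$ outside at most $e^{(1-\eta)L}$ intervals of length~$1$.
\end{prop}

For negative $\sigma$, the inequality just says that $F_{\theta,L}(y,s)\ge1$.

\begin{proof}
Choose $s_1\in(\kappa,s)$ with $\sigma<h(s_1)-1$. Let $\eta$ be given by Lemma~\ref{l:blow} for $\varepsilon=(s-s_1)/2$ and $R+1$. Take $\delta>0$ with $3\delta<\eta$ and $\sigma<h(s_1)-1-2\delta$. For a large generic $\ell$ there is a separated set of $Q\ge e^{(h(s_1)-\delta)\ell}$ $\ell$-words of cost at most $s_1\ell$. Note that $Q'=\min(Q,e^\ell)\ge e^{(1-\delta)\ell}$.

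Concatenate $p$ of these words, with initial phase $T_\ell^{1-p}\theta$. We can choose $p=L/\ell-\cO_\ell(1)$ so that the results are $L$-words with values in $[-e^L,e^L]$. These $Q^p$ words are inequivalent and have cost at most~$s_1L$. Their values lie in at most $3e^L$ intervals $[m,m+1)$, $m\in\Z$. Call such an interval rich if it contains the values of at least $Q^p/(6e^L)$ words; this number is at least $e^{\sigma L}$ for large~$L$. The rich intervals account for at least half of the words. By Proposition~\ref{p:upper}, each of them accounts for at most $e^{\delta\ell p}(Q/Q')^p$ words. Hence their union $E$ has measure at least
\[
\tfrac12(Q'e^{-\delta\ell})^p\ge e^{(1-\eta)L}.
\]

By Lemma~\ref{l:blow}, the points $|y|\le(R+1)e^L$ with $\omega(y-y')>\varepsilon L$ for all $y'\in E$ form a set of measure less than $e^{(1-\eta)L}$. Discard the intervals $[m,m+1)$ contained in this set. Every remaining $|y|\le Re^L$ satisfies $\omega(y-y')\le\varepsilon L+2$ for the midpoint $y'$ of some rich interval, and Lemma~\ref{l:move} applies.
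\end{proof}

\section{Number of representations of a given integer}\label{sec:every}

We now remove the exceptional set from Proposition~\ref{p:most}. In this section $R=b+2$.

\subsection{Exponentially many representations}

\begin{prop}\label{p:all}
Let $0<\sigma<h(s)-1$. Then $F_{\theta,\Lambda}(y,s)\ge e^{\sigma\Lambda}$ for all large~$\Lambda$, all $\theta\in\Theta$ and all $|y|\le Re^\Lambda$.
\end{prop}

\begin{proof}
Choose $s_1\in(\kappa,s)$ and $\sigma<\sigma_1<\sigma_2<h(s_1)-1$. Given a large $L$ and a phase~$\theta$, call an integer $|m|\le Re^L$ \emph{good} if $F_{\theta,L}(m,s_1)\ge e^{\sigma_2L}$, and \emph{bad} otherwise. By Proposition~\ref{p:most}, at most $2e^{(1-\eta)L}$ integers are bad. Since $\omega=\cO(L)$ in this range, we can move words from a good integer to any other one by Lemma~\ref{l:move}. So there is a constant $A\ge s_1$, independent of $L$ and~$\theta$, such that
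\begin{equation}\label{eq:crude}
F_{\theta,L}(m,A)\ge e^{\sigma_2L}/(2b+1)\qquad\text{for all }|m|\le Re^L.
\end{equation}
Fix $\delta>0$ with $s_1+A\delta<s$ and an integer $K$ with $K^\delta\ge8R$. After this, fix a sufficiently large generic~$L$ and put $Q=\lceil e^{\sigma_1L}\rceil$.

We first construct the digit sets. Partition $\Theta$ by boxes in $[0,1)^r$ which are so small that, on each of them, the value of every $L$-word of cost at most $AL$ varies by at most~$1/2$. In each non-empty part choose a reference phase, and use it to define good and bad on the whole part. For each $|m|\le Re^L$ we choose a set $\cD_m$ of $L$-words whose values at the reference phase are within $b$ of~$m$. It consists of
\begin{itemize}
\item $Q$ words of cost at most $s_1L$, if $m$ is good;
\item $KQ$ words of cost at most $AL$, if $m$ is bad.
\end{itemize}
We also require that no two of the chosen words are close. This can be achieved by choosing the words one at a time. Indeed, a candidate for $\cD_m$ can be close only to words chosen for $m'=m+\cO(L^2)$. By Lemma~\ref{l:sep}(a), these exclude $\cO(L^{2+C_0}KQ)$ classes. For large $L$ this is less than the supply given by \eqref{eq:crude}, or by the definition of a good integer. We obtain a step function $\cD(\theta)=\bigcup_m\cD_m(\theta)$ with
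\begin{equation}\label{eq:size}
e^L\le\#\cD(\theta)\le Q\big(2Re^L+1+2Ke^{(1-\eta)L}\big)\le3RQe^L.
\end{equation}
The point is that the last bound does not depend on~$K$.

Now let $\theta\in\Theta$ and $|y_0|\le b+1$ be arbitrary. We expand $y_0$ at random. Given~$y_j$, let $m_j$ be the integer nearest to $e^Ly_j$, rounding up in case of a tie. Choose $d_j$ uniformly in $\cD_{m_j}(T^j\theta)$, and put
\[
y_{j+1}=e^Ly_j-[d_j]_{T^j\theta}.
\]
Then $|y_{j+1}|\le\frac12+b+\frac12$, so the process can be continued indefinitely. The concatenation of $d_0,\dots,d_{p-1}$ has the value $e^{pL}y_0-y_p$, which is within $b+1$ of $e^{pL}y_0$. By Proposition~\ref{p:upper} and \eqref{eq:size}, the first $p$ steps have at most $(4RQ)^p$ possible outcomes. This holds for all large~$p$, uniformly in $\theta$ and~$y_0$.

An outcome in which $t$ of the integers $m_j$ are bad has probability exactly $Q^{-p}K^{-t}$. Hence the probability that $t>\delta p$ is at most
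\[
(4RQ)^p\,Q^{-p}K^{-\delta p}\le2^{-p}.
\]
Since each outcome has probability at most $Q^{-p}$, there are at least $Q^p/2$ outcomes with $t\le\delta p$. Their concatenations have cost at most $(s_1+A\delta)pL$, and they are inequivalent by Lemma~\ref{l:sep}(b).

Finally let $\Lambda$ be large, $p=\lfloor(\Lambda-\log b)/L\rfloor$, $\theta\in\Theta$ and $|y|\le Re^\Lambda$. Subtracting a bounded multiple of one monomial, we find $y'$ with $|y'|\le e^{pL}$ and $\omega_{\theta,\Lambda}(y-y')=\cO_L(1)$. Run the process with $y_0=e^{-pL}y'$ and initial phase $T^{1-p}\theta$. We obtain $\gg Q^p$ inequivalent $\Lambda$-words of cost at most $(s_1+A\delta)\Lambda$ whose values lie in one unit interval at bounded distance from~$y'$. As $Q^p\gg_Le^{\sigma_1\Lambda}$, Lemma~\ref{l:move} completes the proof.
\end{proof}

\subsection{Salem bases}
In the Salem case $h\le1$, so Proposition~\ref{p:all} is void. Instead we lift the given number to a torus. Its coordinates at the conjugates of modulus one can be chosen at random, at bounded cost, and this makes most of its orbit typical.

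\begin{prop}\label{p:salem}
In the Salem case let $s>\kappa$. Then $F_{\theta,\Lambda}(y,s)\ge1$ for all large~$\Lambda$, all $\theta$ and all $|y|\le Re^\Lambda$.
\end{prop}

\begin{proof}
Let $D$ be the degree of~$\beta$. Its conjugates are $\beta$, $1/\beta$, and $D-2$ numbers of modulus one. They embed $\Gamma=\Z[\beta]$ as a lattice in $E=\R\times\R\times\mathbb{C}^{D/2-1}$. For $\xi\in E$, let $\xi_+$ be the first coordinate and $|\xi|'$ the largest modulus of the other coordinates. For every polynomial $u$ we have $|u(\beta)|'\le\|u\|$. An element of $\Gamma$ with all coordinates $\cO(H)$ is the value at $\beta$ of a polynomial of degree less than $D$ and weight $\cO(H)$. Let $\Pi$ be a fundamental parallelepiped of~$\Gamma$, and let $R_0\ge2$ be a bound for $|\xi_+|$ on~$\Pi$.

Fix $s_1\in(\kappa,s)$ and a small $\delta>0$. Here $\Theta$ is the whole circle, and we work at the phase~$0$. We claim that for large~$k$, every $|y|\le R_0\beta^k$ outside a set of measure $\delta\beta^k$ admits a polynomial $z$ with
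\begin{equation}\label{eq:salem}
\deg z<k,\quad\|z\|_\Sigma\le(s_1\lambda+3\delta)k,\quad|y-z(\beta)|<\beta,\quad|z(\beta)|'\le3\delta k.
\end{equation}

Let $\eta$ be given by Lemma~\ref{l:blow} for $\varepsilon=\delta/\lambda$ and~$R_0$, and fix a large integer $\ell>2/\delta$. Polynomials of degree less than $\ell$ and cost at most $s_1\lambda\ell$ satisfy $|z(\beta)|'=\cO(\ell)$. By $h(s_1)=1$, the pigeonhole principle and Lemma~\ref{l:sep}(a), there is a separated set of at least $\beta^{(1-\eta/2)\ell}$ such polynomials with $|z(\beta)-z'(\beta)|'\le1$ for any two of them. Form the sums $\sum_{j<p}X^{j\ell}z^{(j)}$ with $z^{(j)}$ in this set and $p=\lfloor k/\ell\rfloor-1$. Their values have modulus at most~$\beta^k$. As $V_1$ contains only the real place, the estimate in the proof of Lemma~\ref{l:sep}(b) shows that these values are at mutual distance greater than~$1$.

For each conjugate $\gamma\ne\beta$ we have $|\gamma|\le1$ and $\gamma^\ell\ne1$, so $\sum_{j<p}\gamma^{j\ell}$ is bounded in~$p$. Hence our sums satisfy $|\cdot|'\le p+\cO_\ell(1)\le\delta k$. The unit intervals centred at their values have total measure at least $\beta^{(1-\eta)k}$. By Lemma~\ref{l:blow} and \eqref{eq:round}, all $y$ outside a set of measure $\beta^{(1-\eta)k}$ are approximated to within $(\beta+1)/2$ after adding a polynomial of weight at most $\delta k+1$. This proves the claim.

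Fix such a $k\ge\max(D,1/\delta)$ and put $B=\beta^k$. From now on, implied constants without subscript do not depend on $\delta$ and~$k$. Call $\xi\in\Pi$ \emph{good} if $y=B\xi_+$ admits a polynomial as in \eqref{eq:salem}, and \emph{bad} otherwise. The good points are cut out of $\Pi$ by finitely many slabs. So the bad set is Jordan measurable, and its measure is $\cO(\delta)$.

Let $E_0=\{0\}\times\{0\}\times\mathbb{C}^{D/2-1}$. A non-trivial character of $E/\Gamma$ has the form $\xi\mapsto\exp(2\pi i\operatorname{Tr}(a\xi))$ with $a\in\Q(\beta)\setminus\{0\}$. It is non-trivial on~$E_0$, since no conjugate of $a$ vanishes. By Weyl's criterion, large balls of $E_0$ become equidistributed in $E/\Gamma$, uniformly under translation. Thus we can fix $\rho$ such that, for $\zeta$ uniform in the Euclidean ball of radius $\rho$ about $0$ in~$E_0$ and for every $\xi\in E$, the representative of $\xi+\zeta$ in $\Pi$ is bad with probability $\cO(\delta)$. Multiplication by $B$ is an isometry of $E_0$, so it preserves the law of~$\zeta$.

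Let $|x|\le1$ and $p\ge1$. Put $\xi=(x,0,0)+\zeta$, and let $\xi_j\in\Pi$ represent $B^j\xi$. Each $\xi_j$ is bad with probability $\cO(\delta)$. Hence we can fix $\zeta$ such that only $\cO(\delta p)$ of the points $\xi_0,\dots,\xi_{p-1}$ are bad. The elements $a=\xi-\xi_0$ and $a_j=B\xi_j-\xi_{j+1}$ belong to~$\Gamma$. In the first coordinate we get
\begin{equation}\label{eq:telescope}
B^px=B^pa+\sum_{j<p}B^{p-1-j}a_j+\cO(1).
\end{equation}
All coordinates of $a$ are $\cO_\rho(1)$. Moreover $(a_j)_+=B(\xi_j)_++\cO(1)$ and $|a_j|'=\cO(1)$.

If $\xi_j$ is good and $z$ is as in \eqref{eq:salem}, then all coordinates of $a_j-z(\beta)$ are $\cO(\delta k)$. So $a_j$ is exactly the value of a polynomial of degree less than $k$ and cost at most $(s_1\lambda+\cO(\delta))k$. If $\xi_j$ is bad, the same argument with a greedy approximation $z$ gives cost $\cO(k)$. By \eqref{eq:telescope}, $B^px$ is within $\cO(1)$ of the value of a polynomial of degree less than $kp+D$ and cost at most
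\[
(s_1\lambda+\cO(\delta))kp+\cO_\rho(1).
\]

Given $\Lambda$, take $p$ maximal with $kp+D\le\lfloor\Lambda/\lambda\rfloor$. For $|y|\le Re^\Lambda$ write $\beta^{-\theta}y=B^p(m+x)$ with $|x|\le1$ and an integer $m=\cO_k(1)$. If $\delta$ was chosen small enough, then the proposition follows from Lemma~\ref{l:move}.
\end{proof}

\subsection{From real numbers to integers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa<s_1<s$. Put $\sigma=0$ in the Salem case, and take $0<\sigma<h(s_1)-1$ otherwise. Fix a large~$L$. By Propositions~\ref{p:all} and~\ref{p:salem} and Lemma~\ref{l:sep}(a), for each $\theta\in\Theta$ and $|y|\le Re^L$ there is a separated set $\cD(\theta,y)$ of at least $Q=\max(1,e^{\sigma L}L^{-C_0})$ $L$-words of cost at most $s_1L$, with values within $b$ of~$y$. In the rest of the proof, constants may depend on~$L$.

For such a word $z$, let $z^{(a)}=(X^{k_i(a)}z_i)_i$. Only finitely many words $z$ occur. By \eqref{eq:U} and \eqref{eq:phase}, there is therefore $a_0$ such that, for $a\ge a_0$, all $k_i(a)$ are non-negative and
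\[
\big|[z^{(a)}]_U-e^a[z]_{\theta(a)}\big|\le e^a.
\]
If $|n|\le Re^{a+L}$ and $z\in\cD(\theta(a),e^{-a}n)$, then $|n-[z^{(a)}]_U|\le Re^a$. The step can thus be repeated with the remainder and with $a-L$ in place of~$a$.

Let $|n|\le N$. Start with $a=\log N-\cO(1)$, chosen so that all terms used are at most~$N$. First subtract a bounded multiple of one term $U^{(1)}_k\le N$, to achieve $|n|\le Re^{a+L}$. Then perform the step as long as $a\ge a_0$, which is $L^{-1}\log N-\cO(1)$ times. Write the final, bounded remainder as a multiple of $U_0^{(1)}=1$. Every sequence of choices gives an expansion of $n$ of cost at most $s_1\log N+\cO(1)\le s\log N$. Different sequences with the same final remainder give inequivalent words, by Lemma~\ref{l:sep}(b). Hence
\[
f_N(n,s)\gg N^{(\log Q)/L}\qquad\text{uniformly for }|n|\le N.
\]
We can make $(\log Q)/L$ arbitrarily close to $h(s)-1$. Together with \eqref{eq:count}, this proves \eqref{eq:min} and the upper bound in \eqref{eq:max}.

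For $0<s<\kappa$ we have $h(s)<1$. By \eqref{eq:count}, only $N^{h(s)+o(1)}=o(N)$ integers satisfy $w_N(n)\le s\log N$. This gives the remaining assertions.
\end{proof}

\section{Pisot bases}\label{sec:pisot}

In this section $r=1$, $\Sigma=\{0\}$, and $\beta$ is a Pisot number of degree~$D$. The map $\varphi$ in \eqref{eq:U} is a linear combination of the embeddings of $\Q(\beta)$, so
\begin{equation}\label{eq:UP}
U_k=c\beta^k+\cO(1).
\end{equation}
For $a\in\Z[\beta]$, let $\nu(a)$ be the least weight of a Laurent polynomial $z\in\Z[X,X^{-1}]$ with $z(\beta)=a$. Let $S_k$ be the set of numbers $\sum_{j<k}x_j\beta^j$ with digits $x_0,\dots,x_{k-1}\in\{0,\dots,\lfloor\beta\rfloor\}$. The following lemma expresses the finiteness properties behind the automata of \cite{FS,GS}.

\begin{lemma}\label{l:pisot}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] If $a\in\Z[\beta]$ and all its conjugates have modulus at most $H\ge2$, then $\nu(a)\le C\log H$.
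\item[(b)] If $a\in S_l$ and $a'\in S_k$, then $\nu(\beta^ka+a')\ge\nu(a)+\nu(a')-C$.
\item[(c)] Every $a'\in S_k$ is the value of a polynomial of degree less than $k+D$ and weight at most $\nu(a')+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that only finitely many elements of $\Z[\beta]$ have all conjugates bounded by a given constant.

(a) Expand $|a|$ greedily down to the exponent $-j$. The remainder is $\beta^{-j}e$ with $e\in\Z[\beta]\cap[0,1)$. For a suitable $j=\cO(\log H)$ the other conjugates of $e$ are $\cO(1)$, so $\nu(e)=\cO(1)$.

In particular $\nu(m)<|m|$ for all integers $m$ of large modulus. Hence Laurent polynomials of minimal weight have uniformly bounded coefficients.

(b) Let $z$ have minimal weight with value $\beta^ka+a'$. Write $z=X^kz'+z''$, where $z'$ is a polynomial and $z''$ has only exponents less than~$k$. Consider
\[
e=a-z'(\beta)=\beta^{-k}\big(z''(\beta)-a'\big)\in\Z[\beta].
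\]
The second expression shows that $e$ is bounded, and the first that its other conjugates are bounded. So $\nu(e)=\cO(1)$, which gives $\nu(a)\le\|z'\|+\cO(1)$ and $\nu(a')\le\|z''\|+\cO(1)$.

(c) Take $a=0$ in the previous argument. Then $z'(\beta)$ lies in a fixed finite set. In the same way, the value of the part of $z$ with negative exponents lies in a fixed finite subset of $\Z[\beta]$. Replace both by polynomials of degree less than~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pisot}]
The greedy algorithm for $U$ expands an integer of size $\cO(\log N)$ with weight $\cO(\log\log N)$. By \eqref{eq:UP}, a polynomial $z$ of weight $\cO(\log N)$ with $|n/c-z(\beta)|\le\beta$ therefore yields an expansion of $n$ of weight $\|z\|+\cO(\log\log N)$. The statement on almost all $n$ now follows from \eqref{eq:count} and from Proposition~\ref{p:most}, applied with $\theta=0$, $\sigma=-1$, $L=\log N-\cO(1)$ and a large constant~$R$.

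Let $M_k=\max_{a\in S_k}\nu(a)$. By Lemma~\ref{l:pisot}(b), we have $M_k+M_l-C\le M_{k+l}\le M_k+M_l$. So there is a constant $W$ with
\begin{equation}\label{eq:W}
Wk\le M_k\le Wk+C\qquad\text{for all }k.
\end{equation}

We show that the asymptotic formula for the maximum holds with $\kappa'=W/\lambda$. Let $k=\lfloor\lambda^{-1}\log N\rfloor-C_1$ with a large integer~$C_1$. After subtracting a bounded multiple of one term, any $|n|\le N$ satisfies $0\le n/c<\beta^k$, so $n/c$ is within $1$ of~$S_k$. Lemma~\ref{l:pisot}(c) gives $w_N(n)\le Wk+\cO(\log k)$. Conversely, let $a=\sum x_j\beta^j\in S_k$ have $\nu(a)=M_k$, and put $n=\sum x_jU_j\in[0,N]$. If $z$ is an expansion of $n$ of weight $\cO(k)$, then $a-z(\beta)=\cO(k)$ by \eqref{eq:UP}, and its other conjugates are $\cO(k)$ as well. Lemma~\ref{l:pisot}(a) yields $\|z\|\ge M_k-\cO(\log k)$.

It remains to prove that $\kappa\lambda<W$. Counting words shows that $h(s)\to0$ as $s\to0$, so $\kappa>0$. For $x\in[0,1)$, let $a_k(x)\in S_k$ be formed by the first $k$ digits of the greedy $\beta$-expansion of~$x$, so that $0\le\beta^kx-a_k(x)<1$. If $s<\kappa$, then Lemma~\ref{l:pisot}(c) and the definition of $\kappa$ show that the set of $x$ with $\nu(a_k(x))\le s\lambda k$ has exponentially small measure. Hence
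\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\nu(a_k(x))/k\ge\kappa\lambda\qquad\text{for almost all }x.
\end{equation}
In particular $W>0$. Choose $\ell$ with $W\ell>C$. The map $x\mapsto\beta x\bmod1$ has an ergodic invariant measure equivalent to Lebesgue measure \cite{Ren}. So there is $\tau>0$ such that, for almost all $x$ and all large~$k$, the first $k$ digits contain $t=\lfloor\tau k\rfloor$ disjoint blocks of $\ell$ zeros. Applying \eqref{eq:W} to the pieces between these blocks, we get
\[
\nu(a_k(x))\le W(k-t\ell)+C(t+1).
\]
Comparison with \eqref{eq:liminf} gives $\kappa\lambda\le W-\tau(W\ell-C)<W$.
\end{proof}

\section{Integer bases}

For several integer bases the constant $\kappa$ can be made explicit. We treat the pair considered by Nathanson. Put
\[
\Psi(x)=\log_2\frac{1+\sqrt{1+8x}}2+\log_3(1+2x),\qquad\kappa_{2,3}=\max_{0<x<1}\frac{1-\Psi(x)}{\log(1/x)}=0.2676\ldots
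\]
The maximum is attained near $x=0.074$, and $\kappa_{2,3}\log2=0.1855\ldots$

\begin{corollary}\label{c:23}
Every integer $|n|\le N$ is a sum of at most $(\kappa_{2,3}+o(1))\log N$ terms $\pm2^j$, $\pm3^k$ of modulus at most~$N$. With any smaller constant, only $o(N)$ integers have such a representation.
\end{corollary}

\begin{proof}
We compute $\kappa$ for $U^{(1)}_k=2^k$, $U^{(2)}_k=3^k$ and $\Sigma_1=\Sigma_2=\{0\}$. An equivalence class is a pair of integers. In base~$2$ the non-adjacent form is unique and has minimal weight \cite{Rei}. In base~$3$ the same holds for the expansion with digits $0,\pm1$, because replacing a digit $a\ge2$ by $a-3$ and carrying $1$ does not increase the weight, and likewise for $a\le-2$. The normal forms of an $L$-word of weight $\cO(L)$ form an $(L+\cO(\log L))$-word.

Count each normal form of weight $w$ with the factor~$x^w$. The total for length $k$ is $(1+2x)^k$ in base~$3$. In base~$2$ it satisfies the recurrence $g_k=g_{k-1}+2xg_{k-2}$. It follows that $\Psi(x)=\sup_{s>0}(h(s)+s\log x)$ for $0<x\le1$. Since $h$ is concave and non-decreasing, Legendre duality gives
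\[
h(s)=\inf_{0<x\le1}\big(\Psi(x)-s\log x\big).
\]
Thus $h(s)\ge1$ if and only if $s\ge\kappa_{2,3}$, and Theorem~\ref{thm:main} applies.
\end{proof}

In particular, the smallest positive integer which is not a sum of at most $k$ terms $\pm2^i$, $\pm3^j$ exceeds $41.9^k$ for all large~$k$. The non-adjacent form gives only a bound of order~$4^k$.

\begin{corollary}
Let $b_1,\dots,b_r\ge2$ be pairwise multiplicatively independent integers, $r\ge2$, and let $0\in\Sigma_i\subset\{0,\dots,b_i-1\}$. Suppose that
\[
\sum_{i=1}^r\frac{\log\#\Sigma_i}{\log b_i}\ge1.
\]
Then every positive integer $n$ can be written as $n=n_1+\dots+n_r+n'$, where all digits of $n_i\ge0$ in base $b_i$ belong to~$\Sigma_i$, and $n'$ is a sum of $o(\log n)$ terms $\pm b_i^k$.
\end{corollary}

\begin{proof}
The words of cost zero are pairwise inequivalent. They show that $h(s)\ge1$ for all $s>0$, so $\kappa=0$. Apply Theorem~\ref{thm:main} with $N=n$, and move each digit to the nearest element of~$\Sigma_i$.
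\end{proof}

We close by noting three limitations. The lower bounds for the weight in Theorem~\ref{thm:main} and Corollary~\ref{c:23} concern expansions with terms up to~$N$; we have not excluded a gain from cancellation between much larger terms. The proof gives no explicit rate for the terms $o(1)$. Transcendental bases are not covered, because Proposition~\ref{p:upper} relies on Liouville's inequality.

\end{document}
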